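\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.7cm,right=2.7cm,top=2.6cm,bottom=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\KK}{{\mathcal K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Concavity for the Logarithmic Schr\"odinger equation]{Constrained minimisation and concavity for the Logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A02, 35B09, 35E10, 35J20, 35J61}
\keywords{Log-concavity; Logarithmic Schr\"odinger equation; Natural constraint; Dirichlet heat flow; Uniqueness.}

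\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gallo, Mosconi and Squassina: in every bounded convex domain, the Dirichlet problem for $-\Delta u=u\log u^2$ has a positive, locally strongly $\log$-concave solution. We minimise the logarithmic Sobolev quotient among the functions $v$ such that $e^{|x|^2/2}v$ is $\log$-concave. A single variation, built from the linear heat flow, then shows that the minimiser solves the equation. Neither the equation nor the domain is approximated, and the result is the sharp bound $D^2\log u\le -{\rm Id}$. As an application of this bound, we prove that there is no other positive solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper concerns the \emph{Logarithmic Schr\"odinger} equation
\begin{equation}\label{LS}
\begin{cases}
-\Delta u=u\,\log u^2&\text{in $\Omega$}\\
u>0&\text{in $\Omega$}\\
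u=0&\text{on $\partial\Omega$}
\end{cases}
\end{equation}
in a bounded convex open set $\Omega\subset\R^N$, $N\ge1$. The nonlinearity comes from the wave mechanics of \cite{BBM76}. In the whole space, the equation has the explicit solution $e^{(N-|x|^2)/2}$, called the \emph{Gausson}.

Whether solutions of $-\Delta u=f(u)$ inherit some concavity from a convex domain is an old question. The first answers concerned the torsion function \cite{Mak71} and the first eigenfunction \cite{BL76}. The concavity maximum principles of \cite{Kor83,Ken85} then covered many sublinear reactions, and superlinear powers were treated in \cite{Lin94,LV08}. For a general $f$ the answer is negative \cite{HNS16}. In \eqref{LS} the reaction is superlinear and changes sign, and the equation for $\log u$ has the wrong monotonicity for the principles of \cite{Kor83,Ken85}.

Gallo, Mosconi and Squassina \cite[Theorem 1.1]{GMS} proved that \eqref{LS} nevertheless has a solution with $D^2\log u<0$ in $\Omega$. Their proof, the only one we know of, obtains \eqref{LS} as the limit for $q\to1^+$ of the problems $-\Delta u=\frac{2}{q-1}(u^q-u)$. It combines a-priori bounds by blow-up, a Liouville theorem on convex epigraphs, a branch of solutions given by degree theory, Hessian estimates at the boundary, two constant rank theorems and an approximation of $\Omega$ by smooth strongly convex sets. We give a direct proof which needs none of these.

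\subsection{Main results}

Our first statement is \cite[Theorem 1.1]{GMS}, with an explicit uniform bound in place of the strict inequality.

\begin{theorem}\label{main}
Let $\Omega$ be bounded and convex. Then \eqref{LS} has a solution $u\in W^{1,2}_0(\Omega)\cap C^\infty(\Omega)\cap C^0(\overline\Omega)$ such that
\begin{equation}\label{hess}
D^2\log u\le-{\rm Id}\qquad\text{in $\Omega$}.
\end{equation}
In particular, $u$ is locally strongly $\log$-concave.
\end{theorem}

The constant in \eqref{hess} is that of the Gausson. It is exactly what is needed to compare $u$ with any other solution.

\begin{theorem}\label{uniq}
Let $\Omega$ be bounded and convex. Then \eqref{LS} has exactly one solution in $C^2(\Omega)\cap C^0(\overline\Omega)$, and this solution is a ground state.
\end{theorem}

Here a \emph{ground state} is a solution of least energy, or equivalently of least $L^2$-norm, among the nonzero $v\in W^{1,2}_0(\Omega)$ with $\int_\Omega|Dv|^2\,dx=\int_\Omega v^2\log v^2\,dx$. Theorem \ref{uniq} plays no role in the proof of Theorem \ref{main}.

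\subsection{Comments on the results}

\begin{remark}
On Theorem \ref{main}.
\begin{itemize}[leftmargin=*]
\item
Minimisation under a concavity constraint was considered by Gomes \cite{Gom07}, for quasi-concave functions. It is observed in \cite[Remark 1.7]{GMS} that one could try this for \eqref{LS}, the obstacle being to show that the minimiser solves the equation. Proposition \ref{natural}, which is the new point of our proof, removes this obstacle for a smaller constraint set.
\item
The preservation of $\log$-concavity by the heat flow, with its Gaussian refinement and its proof by Pr\'ekopa's theorem and a product formula, is due to Brascamp and Lieb \cite{BL76}. Lemma \ref{heat} is their argument. Parabolic methods for semilinear problems go back to Lions \cite{Lio81}, and the flow $\partial_tu=\Delta u+u\log u^2$ is known to preserve $\log$-concavity \cite{GK99,IST24}. The difficulty, as explained in \cite{GMS}, is to find an orbit with a finite nonzero limit. We never solve the nonlinear flow: we only imitate it for a short time, starting from a minimiser.
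\item
Looking for critical points in sets invariant under a descending flow is a classical idea, see e.g.\ \cite{LS01}. The quotient we minimise is the usual one for logarithmic Sobolev inequalities, see e.g.\ \cite{Rot81}.
\item
The constant in \eqref{hess} is the best one valid for all convex domains. The solution in the cube $]-b,b[^N$ is $\prod_iu_b(x_i)$, where $u_b$ is the solution in $]-b,b[$. Its logarithm has Hessian $-\log u_b(0)^2\,{\rm Id}$ at the origin, and $u_b(0)\to\sqrt e$ as $b\to\infty$ by \cite[Section 6.3]{GMS}. This comment is our only use of a result from \cite{GMS}.
\item
The theorems of \cite{GMS} on Lane--Emden equations and on epigraphs are of independent interest. Our argument bypasses them and does not reprove them.
\end{itemize}
\end{remark}

\begin{remark}
On Theorem \ref{uniq}.
\begin{itemize}[leftmargin=*]
\item
Both assertions are left open in \cite[Remark 1.6]{GMS}. For uniqueness results in $\R^N$ see \cite{DMS14,LSZ26}. For $-\Delta u=u^q$ in convex planar domains, uniqueness has recently been obtained in \cite{BCDT26,CLPZZ26}.
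\item
The result is suggested by the Bakry--\'Emery criterion \cite{BE85}: under \eqref{hess}, the measure $u^2\,dx$ satisfies a logarithmic Sobolev inequality with precisely the constant that makes $u$ a ground state. Our proof uses instead a two-point maximum principle in the style of Andrews and Clutterbuck \cite{AC11}.
\end{itemize}
\end{remark}

\subsection{Structure of the paper and sketch of the proofs}

Section \ref{sec2} shows that the class of those $v$ for which $e^{|x|^2/2}v$ is $\log$-concave is closed and is invariant under the maps
\[
v\mapsto e^{t\Delta}\big(v^{\frac1{1-2t}}\big),\qquad 0\le t<1/2.
\]
The power gains exactly the amount of concavity that the heat flow loses. In Section \ref{sec3} we minimise over this class and apply these maps to the minimiser $u$. The resulting curve has formal initial velocity $\Delta u+u\log u^2$, which is the direction of steepest descent. By minimality this velocity vanishes, and Theorem \ref{main} follows. Section \ref{sec4} contains the proof of Theorem \ref{uniq}.

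\medskip
{\bf Notations.}
We write $f(t):=t\log t^2$, with $f(0):=0$, and $d:={\rm diam}\,(\Omega)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and functions on $\Omega$ are extended by zero. As usual $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise. A function $g$ with values in $[0,\infty[$ is \emph{$\log$-concave} if $g((1-\theta)x+\theta y)\ge g(x)^{1-\theta}g(y)^\theta$ for all $x,y$ and all $\theta\in\,]0,1[$.

\section{Preliminaries on the heat flow}\label{sec2}

Let $P_t$ be the heat semigroup on $L^2(\Omega)$ with Dirichlet conditions. By eigenfunction expansion, the $P_t$ are injective and form a strongly continuous contraction semigroup on both $L^2(\Omega)$ and $W^{1,2}_0(\Omega)$. For $t>0$, the map $t\mapsto P_t$ is $C^1$ with values in the bounded operators from $L^2(\Omega)$ to $W^{1,2}_0(\Omega)$, its derivative is $\Delta P_t$, and
\begin{equation}\label{smooth}
\|DP_tv\|_2\le t^{-1/2}\,\|v\|_2 .
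\end{equation}
Let $G_t$ be the convolution with $(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$. Besides basic elliptic theory, the proof of Theorem \ref{main} uses three classical results.

\begin{itemize}[leftmargin=*]
\item
\emph{Pr\'ekopa's theorem} \cite{Pre73}. If $F$ is $\log$-concave on $\R^N\times\R^N$ and $\int F(x,y)\,dy$ is finite for every $x$, then this integral is a $\log$-concave function of $x$.
\item
\emph{The product formula} (\cite{Kat78}, see also \cite{MS03}). If $\Omega$ is a bounded Lipschitz domain, in particular a bounded convex one, then
\begin{equation}\label{trotter}
(\chi_\Omega\,G_{t/n})^n\,v\to P_tv\quad\text{in $L^2(\Omega)$, for all $v\in L^2(\Omega)$ and $t>0$}.
\end{equation}
\item
\emph{V\'azquez's strong maximum principle} \cite{Vaz84}. Let $\beta$ be continuous and increasing on $[0,a]$, with $\beta(0)=0$ and $\int_0^a(t\,\beta(t))^{-1/2}\,dt=\infty$. If $u\in C^2(\Omega)$ is non-negative and $\Delta u\le\beta(u)$ in $\{0<u<a\}$, then either $u\equiv0$ or $u>0$ in $\Omega$.
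\end{itemize}

For $s>0$ we set
\[
\CC_s:=\big\{v\in L^2(\Omega):\ e^{|x|^2/(2s)}\,v\ \text{ has a $\log$-concave representative}\big\},
\]
and we identify each $v\in\CC_s$ with the corresponding representative.

\begin{lemma}[Invariance]\label{heat}
Let $s>0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\CC_s$ is contained in $L^\infty(\Omega)$ and is closed in $L^2(\Omega)$.
\item If $v\in\CC_s$ and $t>0$, then $P_tv\in\CC_{s+2t}$.
\item If $v\in\CC_1$ and $0\le t<1/2$, then $P_t\big(v^{1/(1-2t)}\big)\in\CC_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any $v\in\CC_s$ is $\log$-concave, so $v(x)\,v(y)\le v\big(\frac{x+y}2\big)^2$. Integrating in $y$ gives
\[
v(x)\,\|v\|_1\le2^N\,\|v\|_2^2\qquad\text{for every $x$},
\]
hence $v$ is bounded. Suppose now that $v_n\in\CC_s$ and $v_n\to v\ne0$ in $L^2(\Omega)$ and, along a subsequence, almost everywhere. By the last display the $v_n$ are uniformly bounded. Then $\liminf_nv_n$ is a finite representative of $v$, and the inequality defining $\log$-concavity passes to the lower limit. Thus $v\in\CC_s$.

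(ii) Completing the square, we find
\[
e^{\frac{|x|^2}{2(s+2t)}}\,G_tv(x)=(4\pi t)^{-N/2}\int_{\R^N}\exp\Big(-\frac{s+2t}{4st}\,\Big|y-\frac{s\,x}{s+2t}\Big|^2\Big)\,e^{\frac{|y|^2}{2s}}\,v(y)\,dy .
\]
The integrand is $\log$-concave in $(x,y)$, and $\chi_\Omega$ is $\log$-concave because $\Omega$ is convex. By Pr\'ekopa's theorem, $\chi_\Omega G_tv\in\CC_{s+2t}$. Applying this $n$ times with step $t/n$ gives $(\chi_\Omega G_{t/n})^nv\in\CC_{s+2t}$, and we conclude by \eqref{trotter} and (i).

(iii) Positive powers of $\log$-concave functions are $\log$-concave, and $v$ is bounded. Hence $v^{1/(1-2t)}\in\CC_{1-2t}$, and (ii) applies.
\end{proof}

\section{Concavity properties}\label{sec3}

For $v\in W^{1,2}_0(\Omega)\setminus\{0\}$ define
\[
\lambda(v):=\frac1{\|v\|_2^2}\int_\Omega\big(|Dv|^2-v^2\log v^2\big)\,dx,\qquad E(v):=\lambda(v)+\log\|v\|_2^2 .
\]
For $c>0$ we have $\lambda(c\,v)=\lambda(v)-\log c^2$, and therefore $E(c\,v)=E(v)$. Fix $p\in\,]2,2^*[$. Since
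\begin{equation}\label{growth}
|f(t)|\le C\,(1+|t|^{p/2}),
\end{equation}
both $\lambda$ and $E$ are $C^1$ on $W^{1,2}_0(\Omega)\setminus\{0\}$, and
\begin{equation}\label{dE}
\langle E'(v),\varphi\rangle=\frac2{\|v\|_2^2}\int_\Omega\big(Dv\cdot D\varphi-f(v)\,\varphi-\lambda(v)\,v\,\varphi\big)\,dx .
\end{equation}
Our constraint is the cone
\[
\KK:=\big(\CC_1\cap W^{1,2}_0(\Omega)\big)\setminus\{0\}.
\]
It contains $e^{-|x|^2/2}\,{\rm dist}(x,\partial\Omega)$, because the distance from the boundary is concave in $\Omega$.

\begin{lemma}[Existence of a minimiser]\label{exist}
$E$ attains its minimum over $\KK$ at some $u$ with $\lambda(u)=0$.
\end{lemma}

\begin{proof}
If $\|v\|_2=1$, Jensen's inequality for the measure $v^2\,dx$ and Sobolev's inequality give
\[
\int_\Omega v^2\log v^2\,dx\le\frac2{p-2}\,\log\int_\Omega|v|^p\,dx\le C+\frac{2p}{p-2}\,\log\|Dv\|_2 .
\]
Hence a minimising sequence $(v_n)\subset\KK$ with $\|v_n\|_2=1$ is bounded in $W^{1,2}_0(\Omega)$. A subsequence converges weakly in $W^{1,2}_0(\Omega)$ and strongly in $L^p(\Omega)$ to some $v$ with $\|v\|_2=1$, and $v\in\KK$ by Lemma \ref{heat}\,(i). By \eqref{growth} the integrals of $v_n^2\log v_n^2$ converge to that of $v^2\log v^2$, so $E(v)\le\liminf_nE(v_n)$. Take $u:=e^{\lambda(v)/2}\,v$.
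\end{proof}

\begin{proposition}[The constraint is natural]\label{natural}
The minimiser $u$ is a weak solution of $-\Delta u=f(u)$ in $\Omega$.
\end{proposition}

\begin{proof}
{\em Step 1: an admissible curve}.\\
For $t\in[0,1/4]$ set
\[
g(t):=u^{\frac1{1-2t}},\qquad v(t):=P_t\,g(t).
\]
By Lemma \ref{heat}\,(iii) we have $v(t)\in\KK$, and $v(0)=u$. Since $u$ is bounded, $g$ is a $C^1$ curve in $L^2(\Omega)$, with $g'(t)=f(g(t))/(1-2t)$. In particular $g'(0)=f(u)$. For $t>0$ the curve $v$ is therefore $C^1$ in $W^{1,2}_0(\Omega)$, with
\begin{equation}\label{vel}
v'(t)=\Delta v(t)+P_t\,g'(t).
\end{equation}
It is also continuous at $t=0$ in $W^{1,2}_0(\Omega)$, because $P_tu\to u$ in that space and, by \eqref{smooth},
\[
\|D(v(t)-P_tu)\|_2\le t^{-1/2}\,\|g(t)-u\|_2\le C\,t^{1/2}.
\]

\smallskip
{\em Step 2: the energy along the curve}.\\
For $t>0$ we split \eqref{vel} as $v'=r+\rho$, where
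\[
r:=\Delta v+f(v)+\lambda(v)\,v,\qquad \rho:=P_t\,g'-f(v)-\lambda(v)\,v .
\]
Both terms belong to $L^2(\Omega)$. As $t\to0^+$, we have $\lambda(v(t))\to\lambda(u)=0$, while $P_tg'(t)$ and $f(v(t))$ both tend to $f(u)$ in $L^2(\Omega)$, the latter by \eqref{growth}. Hence $\|\rho(t)\|_2\to0$. Integrating by parts in \eqref{dE}, we get
\begin{equation}\label{descent}
\frac{d}{dt}E(v(t))=-\frac2{\|v\|_2^2}\int_\Omega r\,(r+\rho)\,dx\le\frac{2\,\|r\|_2}{\|v\|_2^2}\,\big(\|\rho\|_2-\|r\|_2\big).
\end{equation}

\smallskip
{\em Step 3: conclusion}.\\
By minimality, $E(v(t))\ge E(v(0))$ for all $t\in[0,1/4]$. The mean value theorem thus provides times $t_n\to0^+$ at which the derivative in \eqref{descent} is non-negative. At these times $\|r(t_n)\|_2\le\|\rho(t_n)\|_2\to0$. Since $v(t_n)\to u$ in $W^{1,2}_0(\Omega)$, for every $\varphi\in W^{1,2}_0(\Omega)$ we obtain
\[
\int_\Omega\big(Du\cdot D\varphi-f(u)\,\varphi\big)\,dx=-\lim_n\int_\Omega r(t_n)\,\varphi\,dx=0 .\qedhere
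\]
\end{proof}

Only regularity and positivity remain to be checked.

\begin{proof}[Proof of Theorem \ref{main}]
The weak solution $u$ just found is bounded, non-negative and nonzero. As $f$ is locally H\"older continuous, interior elliptic regularity gives $u\in C^2(\Omega)$.

Given $x_0\in\partial\Omega$, convexity provides an affine function $\ell$ with $|D\ell|=1$, $\ell(x_0)=0$ and $0<\ell<d$ in $\Omega$. Since $-\Delta\big(\ell\,(d-\ell)\big)=2$, the weak comparison principle yields
\[
0\le u\le\tfrac12\,\|f(u)\|_\infty\,\ell\,(d-\ell)\le C\,|x-x_0|\qquad\text{in $\Omega$}.
\]
Thus $u\in C^0(\overline\Omega)$ and $u=0$ on $\partial\Omega$.

The function $\beta:=-f$ is increasing on $[0,1/e]$, and $(t\,\beta(t))^{-1/2}=t^{-1}|\log t^2|^{-1/2}$ is not integrable at $0$. By V\'azquez's principle $u>0$ in $\Omega$, and then $u\in C^\infty(\Omega)$.

Finally, the $\log$-concave representative of $e^{|x|^2/2}u$ is positive on a convex set of full measure in $\Omega$, hence on all of $\Omega$. It is therefore continuous in $\Omega$ and agrees there with the smooth representative. So $\log u+|x|^2/2$ is concave, which is \eqref{hess}.
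\end{proof}

\section{Further results}\label{sec4}

We now prove Theorem \ref{uniq}. Let $u$ be given by Theorem \ref{main}, and let $v\in C^2(\Omega)\cap C^0(\overline\Omega)$ be any solution of \eqref{LS}. The functions $w:=-\log u$ and $h:=\log(v/u)$ satisfy
\begin{equation}\label{wh}
\Delta w=|Dw|^2-2\,w,\qquad \Delta h=2\,Dw\cdot Dh-|Dh|^2-2\,h .
\end{equation}
Moreover $D^2w\ge{\rm Id}$ and $w\to+\infty$ at $\partial\Omega$. Set $m:=\min w$. At the minimum point $-2m=\Delta w\ge N$, so $m<0$, and convexity gives
\begin{equation}\label{grad}
d\,|Dw|\ge w-m>w .
\end{equation}

\begin{lemma}[Comparability]\label{bounded}
The function $h$ is bounded in $\Omega$.
\end{lemma}

\begin{proof}
Fix $T\ge\max\{1,256\,d^4\}$ so large that $v\le1/e$ in $A:=\{w>T\}$ and on $\{w=T\}$. Since $\Omega\setminus A$ is compact, it suffices to bound $h$ in $A$. For $\kappa\in\R$ let
\[
\psi(t):=t+\kappa\,(2-t^{-1/2}),\qquad U:=e^{-\psi(w)} .
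\]
Then $U$ vanishes on $\partial\Omega$, and $|\log(U/u)|\le2|\kappa|$ in $A$. By \eqref{wh},
\[
\Delta U+f(U)=\kappa\,U\left[\Big(\frac{\psi'(w)}{2\,w^{3/2}}+\frac3{4\,w^{5/2}}\Big)|Dw|^2+\frac3{w^{1/2}}-4\right]\qquad\text{in $A$}.
\]
If $\kappa\ge-T$, then $\psi'(w)\ge1/2$ in $A$, and by \eqref{grad} the square bracket is larger than $w^{1/2}/(4d^2)-4\ge0$. So $\Delta U+f(U)$ has the sign of $\kappa$. Recall also that $f$ is decreasing on $[0,1/e]$.

Take first $\kappa>0$ so large that $U\le v$ on $\{w=T\}$. At a positive maximum of $U-v$ in $A$ we would have $v<U\le1/e$, and hence $\Delta(U-v)>f(v)-f(U)>0$. This is impossible, so $v\ge U$ in $A$.

Take next $\kappa=-T$, so that $U\ge1\ge v$ on $\{w=T\}$. At a positive maximum of $v-U$ in $A$ we would have $U<v\le1/e$, and hence $\Delta(v-U)>f(U)-f(v)>0$. So $v\le U$ in $A$. The two comparisons bound $h$ from below and from above.
\end{proof}

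\begin{proof}[Proof of Theorem \ref{uniq}]
By \eqref{wh}, if $h$ is constant then $h=0$, that is, $v=u$. Assume by contradiction that $h$ is not constant.

\smallskip
{\em Step 1: a two-point maximum}.\\
Let $k:=d+1$, $0<\eps<e^{-kd}/k$ and $\omega(s):=s+\eps\,(2-e^{ks})$. On $[0,d]$ we have $0<\omega'<1$, $\omega\ge\eps$ and
\begin{equation}\label{omega}
s\,\omega'-\omega-2\,\omega''=\eps\,\big((2k^2-ks+1)\,e^{ks}-2\big)\ge\eps .
\end{equation}
For $\delta\in\,]0,1/2[$ define
\[
\Lambda_\delta:=\sup_{x,y\in\Omega}\frac{h(x)-h(y)-\delta\,\big(w(x)+w(y)-2m\big)}{\omega(|x-y|)}\le\Lambda:=\frac{2\,\|h\|_\infty}\eps .
\]
The number $\Lambda_\delta$ is non-increasing in $\delta$. It is positive for small $\delta$ because $h$ is not constant, and we consider only such $\delta$. The numerator is non-positive on the diagonal and, by Lemma \ref{bounded}, tends to $-\infty$ when $x$ or $y$ approaches $\partial\Omega$. So the supremum is attained at some $x\ne y$ in $\Omega$. At this pair, the function
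\begin{equation}\label{Phi}
(h-\delta w)(x)-(h+\delta w)(y)-\Lambda_\delta\,\omega(|x-y|)
\end{equation}
reaches its maximum, which equals $-2\delta m$.

Set $s:=|x-y|$, $\nu:=(x-y)/s$ and $\xi:=\Lambda_\delta\,\omega'(s)\,\nu$, so that $|\xi|\le\Lambda$. The first order conditions are
\[
Dh(x)=\xi+\delta\,Dw(x),\qquad Dh(y)=\xi-\delta\,Dw(y).
\]
Add the second derivatives of \eqref{Phi} in the direction $(\nu,-\nu)$ and in the directions $(\tau,\tau)$, with $\tau$ ranging over an orthonormal basis of $\nu^\perp$. This gives
\begin{equation}\label{second}
\Delta(h-\delta w)(x)-\Delta(h+\delta w)(y)\le4\,\Lambda_\delta\,\omega''(s).
\end{equation}

\smallskip
{\em Step 2: the contradiction}.\\
Insert the first order conditions in \eqref{wh}. With the upper signs at $x$ and the lower signs at $y$, we find
\[
\Delta(h\mp\delta w)=2\,Dw\cdot\xi-|\xi|^2-2\,(h\mp\delta w)\pm\delta\,\big[(1\mp\delta)\,|Dw|^2-2\,Dw\cdot\xi\big].
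\]
In both cases the square bracket is at least $-2|\xi|^2\ge-2\Lambda^2$. Furthermore $D^2w\ge{\rm Id}$ implies
\[
\big(Dw(x)-Dw(y)\big)\cdot\xi\ge\Lambda_\delta\,s\,\omega'(s).
\]
Subtracting the two identities and using the value of \eqref{Phi}, we deduce from \eqref{second} that
\[
2\,\Lambda_\delta\,s\,\omega'(s)-2\,\Lambda_\delta\,\omega(s)+4\,\delta\,m-4\,\delta\,\Lambda^2\le4\,\Lambda_\delta\,\omega''(s).
\]
By \eqref{omega}, it follows that $\eps\,\Lambda_\delta\le2\,\delta\,(\Lambda^2-m)$. Hence $\Lambda_\delta\to0$ as $\delta\to0^+$, although $\Lambda_\delta$ is positive and non-increasing in $\delta$. This contradiction proves uniqueness.

\smallskip
{\em Step 3: $u$ is a ground state}.\\
The proof of Lemma \ref{exist}, without the constraint, gives a minimiser $\bar u$ of $E$ over $W^{1,2}_0(\Omega)\setminus\{0\}$ with $\lambda(\bar u)=0$. Since $E(|\bar u|)=E(\bar u)$, we may take $\bar u\ge0$. By \eqref{dE} it solves $-\Delta\bar u=f(\bar u)$ weakly, and it is bounded by the usual bootstrap, the growth \eqref{growth} being subcritical. The regularity and positivity arguments in the proof of Theorem \ref{main} then show that $\bar u$ is a classical solution of \eqref{LS}, so $\bar u=u$. On $\{\lambda=0\}$ we have $E=\log\|\cdot\|_2^2$, and therefore $u$ has the least $L^2$-norm in this set.
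\end{proof}

\end{document}
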